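\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\exc{exc}
\newcommand\cshift{\textnormal{\textsc{CircularShift}}\xspace}
\newcommand\gshift{\textnormal{\textsc{GreedyShift}}\xspace}
\newcommand\scan{\textnormal{\textsc{Scan}}\xspace}

\begin{document}

\title{Wordle on Matroids and Anagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutin, Smithline, and Vatter proved that Permutation Wordle has a dominant strategy, one that maximizes the chance of winning within $r$ rounds for all $r$ at once. We let the secret be a uniformly random arrangement of a random set of letters, and prove that a dominant strategy exists under every reweighting of the letters if and only if the weights of the sets form a valuated matroid. For a uniformly random basis of a matroid, optimal play is counted by the Eulerian polynomial times a specialization of the Tutte polynomial. When letters may repeat, a dominant strategy need not exist. Even so, we find the exact optimum for every polymatroid if feedback arrives one letter at a time, and we show that in the ordinary game an anagram with multiplicities $\mu_1,\ldots,\mu_m$ takes $\sum_e \mu_e/(\mu_e+1)+O(\sqrt m)$ guesses on average.
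\end{abstract}

\maketitle

\section{Introduction.}

George P\'olya~\cite{Polya} called it the inventor's paradox: ``The more ambitious plan may have more chances of success.'' Wordle supplies an example. If we enlarge the dictionary, and give rival strategies more information than the rules allow, optimality becomes easier to prove.

In Permutation Wordle, introduced by Kutin and Smithline~\cite{KS}, a setter hides a random permutation of $[n]=\{1,\ldots,n\}$. The guesser proposes words of length $n$ and is told each time which positions are right. The strategy \cshift leaves correct letters alone and rotates the others. Kutin, Smithline, and Vatter~\cite{KSV} proved that it is \emph{dominant}: whatever the deadline, no strategy is more likely to meet it. Smithline~\cite{Smithline} recently proved the same for the multicolor game, in which each number also has a hidden color, settling a conjecture from~\cite{KS}.

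What if the secret is any word of distinct letters from a larger alphabet? What if it lists the edges of a spanning tree, or the columns of an invertible matrix over a finite field? What if some letters are more common than others, or if letters repeat?

We keep the feedback rule of~\cite{KS,KSV,Smithline}, so the guesser sees only Wordle's green tiles. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:matroids}, considers every distribution on words of distinct letters that is invariant under rearranging positions. It says that there is a dominant strategy for all choices of letter frequencies precisely when the distribution comes from a \emph{valuated matroid}. The theorems of \cite{KSV} and~\cite{Smithline} correspond to free matroids and to partition matroids, with equal frequencies. We describe the strategy in Section~\ref{sec:shift} and find its exact performance in Section~\ref{sec:count}. Section~\ref{sec:opt} proves that it is optimal, even against a rival who sees the color of each tile before filling in the next. Section~\ref{sec:converse} proves the converse.

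The optimality proof allows repeated letters, and in Section~\ref{sec:anagrams} we apply it to the anagrams of a known word. There the bound can be nearly attained, although some words admit no dominant strategy. Sections~\ref{sec:connections} and~\ref{sec:open} discuss related work and open questions.

\section{Dominant strategies and matroids.}
\label{sec:matroids}

\subsection{The game.}

The alphabet is $[m]$, and the secret $\sigma\in[m]^n$ is drawn from a known distribution. A guess is any word $\gamma\in[m]^n$, and the response is $\{i\mid\gamma(i)=\sigma(i)\}$. A position is \emph{closed} once it has been guessed correctly, and \emph{open} until then. Let $T$ be the first round in which the guess equals $\sigma$. A strategy is \emph{dominant} if it maximizes $\Pr(T\le r)$ for every $r$.

A randomized strategy is a mixture of deterministic ones. So it suffices to prove upper bounds on $\Pr(T\le r)$ for deterministic strategies. Likewise, if a randomized strategy is dominant, then so is almost every strategy in the mixture. We will also use the following observation.

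\begin{lemma}\label{lem:greedy}
After any history of positive probability in which the game has not ended, a deterministic dominant strategy guesses a most probable secret consistent with that history.
\end{lemma}

\begin{proof}
If a guess in round $r$ fails to do so, changing that guess increases $\Pr(T\le r)$.
\end{proof}

Now let $W$ be a nonnegative function, not identically zero, on the $n$-element subsets of $[m]$. In the \emph{$W$-game}, the setter picks a set $B$ with probability proportional to $W(B)$ and arranges its letters uniformly at random. Given positive \emph{frequencies} $p_1,\ldots,p_m$, we call
\[
W_p(B)=W(B)\prod_{e\in B}p_e
\]
a \emph{tilt} of $W$.

Dominance can fail in very small games. Suppose the secrets $12$, $21$, $34$, $43$ are equally likely. To have any chance in round one, we must guess one of them. Only two responses are then possible, so we solve at most two secrets by round two. Opening with $13$ produces three different responses, and lets us solve three.

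\subsection{Valuated matroids.}

The trouble in this example is that we cannot get from $\{1,2\}$ to $\{3,4\}$ by exchanging one letter at a time. The following definition is due to Dress and Wenzel~\cite{DW}. We write $A-e+f$ for $(A\setminus\{e\})\cup\{f\}$.

\begin{definition}
Call the sets of positive weight \emph{bases}. The function $W$ is a \emph{valuated matroid} if, for all bases $A$, $B$ and every $e\in A\setminus B$, some $f\in B\setminus A$ satisfies
\begin{equation}\label{eq:exchange}
W(A)\,W(B)\le W(A-e+f)\,W(B-f+e).
\end{equation}
\end{definition}

When $W$ takes only the values $0$ and $1$, this is the symmetric exchange property, which characterizes the bases of a matroid~\cite{Brualdi}. Tilting multiplies both sides of~\eqref{eq:exchange} by the same number, so every tilt of a valuated matroid is another one.

\begin{theorem}\label{thm:main}
The $W_p$-game has a dominant strategy for every choice of frequencies $p$ if and only if $W$ is a valuated matroid. For every valuated matroid, the strategy \gshift of Definition~\ref{def:shift} is dominant.
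\end{theorem}

Suppose that $W$ is a valuated matroid. We rank its bases by weight, breaking a tie in favor of the basis containing the least element of the symmetric difference. This is the ranking by the values of the tilt $W'=W_p$ with $p_e=\exp(\varepsilon2^{-e})$, for small $\varepsilon>0$, and these values are distinct. If some basis is disjoint from $D\subseteq[m]$, let $G(D)$ be the best such basis. The \emph{improving letters} of a basis $B$ form the set
\[
I(B)=\{e\notin B\mid B-f+e\text{ is a better basis than $B$ for some }f\in B\}.
\]

\begin{lemma}\label{lem:exchange}
Let $B$ be a basis, and let $D\subseteq D'$ be sets disjoint from $B$.
\begin{enumerate}
\item[(a)] $G(D)\setminus B\subseteq I(B)$.
\item[(b)] If $G(D)=B$, then $I(B)\subseteq D$.
\item[(c)] $G(D)\setminus D'\subseteq G(D')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply~\eqref{eq:exchange} to $W'$, with $A=G(D)$ and $e\in A\setminus B$. The set $A-e+f$ avoids $D$, so $W'(A-e+f)<W'(A)$. Hence $W'(B-f+e)>W'(B)$. For (b), a letter of $I(B)\setminus D$ would give a better basis avoiding $D$. For (c), apply the first two parts to the basis $G(D')$ to get $G(D)\setminus G(D')\subseteq I(G(D'))\subseteq D'$.
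\end{proof}

\section{Greedy shift.}
\label{sec:shift}

Picture $n$ carriers moving around a circle of $n$ positions, each holding a letter. A carrier stops when its letter is correct. If it completes a lap without success, its letter is not in the secret, and it picks up another. Kutin and Smithline~\cite{KS} change colors in this way in the multicolor game. We choose the replacements so that the carriers always hold the best basis still available.

\begin{definition}[\gshift]\label{def:shift}
Carrier $j$ starts at position $j$, its \emph{home}. Set $D=\varnothing$ and load the carriers with the letters of $G(\varnothing)$ in increasing order. In each round, guess the word spelled by the carriers. If it is not the secret, do the following.
\begin{enumerate}
\item Move each carrier at an open position rightward, cyclically, to the next open position. If only one position is open, its carrier travels a full circle.
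\item Each carrier that reaches or passes its home in this move discards its letter, which is added to $D$.
\item Load the empty carriers, in increasing order, with the letters of $G(D)$ that are not already being carried.
\end{enumerate}
\end{definition}

We must check that step (3) is possible. Unroll the circle, so that carrier $j$ has an integer coordinate that starts at $j$ and is congruent to its position modulo $n$. After $s$ discards, it holds the same letter throughout the interval $[j+sn,\,j+(s+1)n)$. It skips only closed positions. So when this letter is discarded, it has been guessed wrongly at every position that is still open. The closed positions hold other letters, since by induction each guess consists of distinct letters. Thus $D$ never meets the secret, and $G(D)$ exists. By Lemma~\ref{lem:exchange}(c), it contains all the letters that were kept, so its remaining letters exactly fill the empty carriers.

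When $m=n$, nothing is ever discarded, and we recover \cshift. Figure~\ref{fig:example} shows a game with two discards.

\begin{figure}[h]
\[
\begin{array}{c|ccc|c|c}
\text{round}&\multicolumn{3}{c|}{\text{guess}}&\text{carriers}&D\\ \hline
1&1&2&3&123&\varnothing\\
2&3&\underline{1}&2&312&\varnothing\\
3&2&\underline{1}&4&213&\{3\}\\
4&\underline{4}&\underline{1}&\underline{5}&312&\{2,3\}
\end{array}
\]
\caption{\gshift finding $415$ when all $3$-element subsets of $[5]$ are equally likely. Correct letters are underlined.}
\label{fig:example}
\end{figure}

\section{Counting the rounds.}
\label{sec:count}

For $\pi\in S_n$, let $\exc(\pi)$ be the number of \emph{excedances}, the positions $i$ with $\pi(i)>i$. The \emph{Eulerian number} $A(n,k)$ counts the permutations with $k$ excedances.

\begin{theorem}\label{thm:count}
For each basis $B$, \gshift solves exactly $A(n,k)$ of the arrangements of $B$ in round $1+|I(B)|+k$.
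\end{theorem}

So each improving letter costs one round, and the rest of the game costs the same as Permutation Wordle.

\begin{proof}
Let $\sigma$ be an arrangement of $B$. In step (1), the moving carriers occupy exactly the open positions, so they travel a total distance of $n$. Every completed lap adds a new letter to $D$, so the game ends. At that point $G(D)=B$, and Lemma~\ref{lem:exchange}(b) gives $I(B)\subseteq D$. Every discarded letter lies in $I(B)$ by Lemma~\ref{lem:exchange}(a). Hence the final set $D$ is $I(B)$.

Let $\pi(i)$ be the carrier that finishes at position $i$. If it made $s$ discards, it traveled a distance of $sn+i-\pi(i)$, plus another $n$ if $\pi(i)>i$. Summing over $i$ gives $n(T-1)=n|I(B)|+n\exc(\pi)$, so
\[
T=1+|I(B)|+\exc(\pi).
\]

It remains to show that $\sigma\mapsto\pi$ is a bijection from the arrangements of $B$ to $S_n$. We claim that, in any round, position $i$ is correct if and only if the carrier there is $\pi(i)$ and its letter lies in $B$. These conditions are necessary because a correct carrier never moves again. They are sufficient because a letter of $B$ is never discarded, so it is the final letter $\sigma(i)$ of carrier $\pi(i)$. Knowing $B$ and $\pi$, we can therefore replay the game and recover $\sigma$. The map is an injection between two sets of size $n!$.
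\end{proof}

Suppose that $W$ is the indicator function of the bases of a matroid $M$. A letter $e\notin B$ then fails to be improving exactly when it is the least element of the unique circuit in $B\cup\{e\}$. Such a letter is called \emph{externally active}, and the specialization $\mathsf T_M(1,y)$ of the Tutte polynomial counts bases by their number of externally active letters~\cite{Bjorner}. Theorems~\ref{thm:main} and~\ref{thm:count}, with the fact that $\exc$ has mean $(n-1)/2$, give the following.

\begin{corollary}
For a valuated matroid, the least possible expected number of guesses is $(n+1)/2+\mathbb E\,|I(B)|$. For a uniformly random ordered basis $\sigma$ of a matroid $M$ of rank $n$ on $[m]$, the dominant strategy \gshift satisfies
\[
\sum_\sigma y^{T(\sigma)-1}=y^{m-n}\,\mathsf T_M(1,1/y)\sum_kA(n,k)\,y^k.
\]
\end{corollary}

If all words of distinct letters are equally likely, then $|I(B)|=\max B-n$, and the best possible average is
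\[
\frac{n+1}2+\frac{n(m-n)}{n+1}.
\]
In the multicolor game, with $s_j$ colors for the number $j$, a basis chooses one letter from each of $n$ blocks. The Eulerian polynomial is then multiplied by $\prod_j(1+y+\cdots+y^{s_j-1})$.

\section{Proof of optimality.}
\label{sec:opt}

We compare \gshift with a larger class of strategies. A \emph{serial strategy} asks questions of the form ``is $\sigma(i)=e$?'' at open positions, in any order, and hears each answer before choosing the next question. Play ends when all positions are closed. The \emph{cost} is the largest number of questions asked at any one position. An ordinary strategy yields a serial strategy of cost at most $T$: ask about the entries of each guess one at a time, omitting closed positions, where the answers are known.

We also allow repeated letters. The \emph{content} of a word is the vector $c\in\mathbb Z_{\ge0}^m$, where $c_e$ is the number of copies of $e$. Throughout this section, the probability of a secret depends only on its content. Let $\mathcal C$ be the set of contents that occur. We rank $\mathcal C$ in a total order, so that a word of better content is at least as probable as a word of worse content.

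\subsection*{One letter at a time.}

Our serial strategy hunts for each letter in succession. It keeps a list of \emph{caps}, which are upper bounds on entries of the content. The list is initially empty. The \emph{target} $t$ is the best content in $\mathcal C$ that obeys all caps on the list.

\begin{definition}[\scan]
A pointer visits the positions $1,2,\ldots,n,1,2,\ldots$, one per tick. Play is divided into \emph{turns}. A turn belongs to the least letter $e$ that has $t_e>0$ and has not yet had a turn. Ask about $e$ at each open position that the pointer visits, until $t_e$ answers have been yes or $n$ ticks have passed. Let $h_e$ be the number of yeses. If $h_e<t_e$, call $e$ \emph{short}, record the cap $c_e\le h_e$, and update the target.

If no content obeys the caps, \emph{give up}: from then on, ask about the letter $1$ at every open position visited.
\end{definition}

The last clause is there because we will run \scan against a liar. Call the ranking \emph{stable} if, whatever answers are given, the target after each turn either does not exist or satisfies $t_f=h_f$ for every letter $f$ that has had a turn.

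Under a stable ranking, the number of open positions between turns is the sum of $t_e$ over the letters still waiting for a turn, provided the target exists. Three things follow. There is always a letter to take the next turn. A short turn always leaves some position open. And if play ends without giving up, the yeses spell a word whose content is the final target.

The ranking of the bases of a valuated matroid is stable. Indeed, the target is $G(D)$, where $D$ is the set of short letters, and Lemma~\ref{lem:exchange}(c) says that it retains all letters already found.

A second example comes from a \emph{polymatroid}. This is a finite nonempty down-closed set $\mathcal P\subseteq\mathbb Z_{\ge0}^m$ with the following property: if $u,v\in\mathcal P$ and $u$ has the smaller sum, then some entry $u_e<v_e$ can be increased by one without leaving $\mathcal P$. Let $\mathcal C$ be the set of maximal elements of $\mathcal P$, whose common sum is $n$. Give each word $w$ with content in $\mathcal C$ a probability proportional to $\prod_ip_{w(i)}$, where $p_1\ge\cdots\ge p_m>0$, and break ties in favor of the lexicographically greater content. The anagrams of a word, and the words of length $n$ that can be spelled from a given bag of tiles, are dictionaries of this kind.

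This ranking is also stable. The vectors of $\mathcal P$ obeying the caps form a polymatroid, so by Edmonds's greedy theorem~\cite{Edmonds} the target, when it exists, is the lexicographically greatest of them. After a short turn for $e$, the new target therefore begins $t_1,\ldots,t_{e-1},h_e$. By induction, the letters take their turns in increasing order, and stability follows.

\begin{theorem}\label{thm:scan}
Suppose the ranking is stable. For every $r$, \scan maximizes the probability of cost at most $r$ among all serial strategies. Its set $D$ of short letters depends only on the content $c$ of the secret. Given $c$, its cost is distributed as $\lceil S\rceil$, where
\[
S=|D|+\sum_{e\notin D}\beta_e,
\]
the $\beta_e$ are independent, and $\beta_e$ is distributed as the maximum of $c_e$ independent uniform numbers in $(0,1)$, or is $0$ if $c_e=0$.
\end{theorem}

\begin{proof}[Proof that \gshift is dominant, assuming Theorem~\ref{thm:scan}]
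Run \scan on an arrangement of a basis $B$. Each short letter belongs to the current target and not to $B$, and the final target is $B$. So $D=I(B)$, by parts (a) and (b) of Lemma~\ref{lem:exchange}. Thus $S$ is $|I(B)|$ plus a sum of $n$ independent uniform numbers. By a classical formula of Laplace (see~\cite{Stanley}), such a sum lies in $(k,k+1)$ with probability $A(n,k)/n!$. Theorem~\ref{thm:count} now shows that the number of rounds taken by \gshift has the same distribution as the cost of \scan. No serial strategy does better, and hence no ordinary strategy does.
\end{proof}

\subsection*{From plays to polynomials.}

Fix $r$, and let $V$ be the space of real polynomials in $x_1,\ldots,x_n$ of degree less than $r$ in each variable. We view words as points of $\mathbb R^n$, and write $V|_X$ for the space of restrictions to a set $X$ of words.

A deterministic serial strategy and a sequence of answers determine a \emph{play}. The \emph{polynomial} of a play, finished or not, has one factor $x_i-e$ for each time the question ``is $\sigma(i)=e$?'' was answered no. We order the finished plays lexicographically by their answers, with yes before no. The next proposition is the triangularity argument of~\cite{KSV}, applied one question at a time.

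\begin{proposition}\label{prop:indep}
For any set $X$ of words, a deterministic serial strategy solves at most $\dim V|_X$ words of $X$ at cost at most $r$.
\end{proposition}

\begin{proof}
For each such word $w$, let $P_w$ be the polynomial of its play. Each position receives at most $r-1$ noes, so $P_w\in V$. The answers are true, so $P_w(w)\ne0$. If the play of $w'$ precedes that of $w$, then some question is answered yes for $w'$ and no for $w$, so $P_w(w')=0$. The matrix $(P_w(w'))$ is thus triangular and nonsingular, and the functions $P_w|_X$ are linearly independent.
\end{proof}

\subsection*{Playing against a liar.}

We now show that \scan meets this bound.

\begin{proposition}\label{prop:span}
Suppose the ranking is stable, and let $X$ consist of the words whose contents are the best $j$ members of $\mathcal C$, for some $j$. Then \scan solves at least $\dim V|_X$ words of $X$ at cost at most $r$.
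\end{proposition}

For $z\in\{0,\ldots,r-1\}^n$, consider a liar who says no to the first $z_i$ questions at position $i$ and yes to the next. We identify $z$ with the resulting play of \scan. Let $P_z$ be its polynomial, and let $w_z$ be the word spelled by its yeses.

The polynomial $P_z$ is a product of monic polynomials of degree $z_i$ in the separate variables $x_i$. Hence the $P_z$ form a basis of $V$. More generally, consider a partial play with polynomial $P$, in which position $i$ has received $k_i<r$ noes. The plays $z$ extending it are those with $z_i=k_i$ at closed positions and $z_i\ge k_i$ at open positions. Applying the same reasoning to the quotients $P_z/P$, we get:
\begin{itemize}
\item[($*$)] If $PR\in V$ and $R$ involves only the variables of open positions, then $PR$ is a linear combination of the $P_z$ for which $z$ extends the partial play.
\end{itemize}
Let $L_z$ be the span of the polynomials $P_{z'}$ for which the play $z'$ comes after $z$.

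\begin{lemma}\label{lem:reduce}
If $Q$ is a polynomial with $P_zQ\in V$, then $P_zQ-Q(w_z)P_z\in L_z$.
\end{lemma}

\begin{proof}
Expand $Q$ about the point $w_z$. It suffices to show that $P_zN\in L_z$ for each nonconstant product $N=\prod_i(x_i-w_z(i))^{a_i}$ with $z_i+a_i<r$ for all $i$. Among the positions with $a_i>0$, let $i$ be the one that closes first. Stop the play $z$ at the yes that closes $i$, and change this answer to no. The polynomial of the resulting partial play divides $P_zN$, since $N$ supplies the new factor $x_i-w_z(i)$. The quotient involves only positions that are open in this partial play. Every extension of the partial play comes after $z$, so ($*$) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
Call $z$ \emph{good} if \scan does not give up and $w_z\in X$. A good play never repeats a question, so all its answers are true of $w_z$. Distinct good plays therefore give distinct words of $X$ that \scan solves at cost at most $r$. We will show that $P_z|_X\in L_z|_X$ whenever $z$ is not good. Working backward through the plays, it follows that the good $P_z$ span $V|_X$, as required.

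So suppose $z$ is not good. Either no content obeys its caps, or the best one that does is not among the best $j$. In both cases, every word of $X$ violates a cap. For each short letter $e$, let $K_e$ be the set of positions closed before its turn, and put
\[
Q=\prod_{e\text{ short}}\ \prod_{i\in K_e}(x_i-e).
\]
We check three properties of $Q$.

First, $Q(w_z)\ne0$, because the positions of $K_e$ were closed by letters other than $e$.

Second, $P_zQ$ vanishes on $X$. A word $w\in X$ has more than $h_e$ copies of some short letter $e$. One of them is at a position $i$ that did not receive a yes during the turn of $e$. That turn lasted a full $n$ ticks, so either $i\in K_e$ or the turn produced a no at $i$. Either way, $x_i-e$ divides $P_zQ$.

Third, $P_zQ\in V$. Position $i$ closes at tick $i+nz_i$, so the play is over by tick $rn$. If $Q$ has degree $d$ in $x_i$, then $d$ short turns, each of $n$ ticks, take place after $i$ closes and before the play ends. Thus $i+nz_i+nd\le rn$, which gives $z_i+d<r$.

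By Lemma~\ref{lem:reduce}, these properties imply $P_z|_X\in L_z|_X$.
\end{proof}

\subsection*{The cost of scanning.}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
The probability of a word is a nonnegative linear combination of the indicator functions of the sets $X$ in Proposition~\ref{prop:span}. By Propositions~\ref{prop:indep} and~\ref{prop:span}, \scan is optimal on each of these sets. This proves the first assertion.

Now let the answers be true for a secret of content $c\in\mathcal C$. Every turn has $h_e=\min(t_e,c_e)$, so the sequence of turns and the set $D$ depend only on $c$. Also, $c$ obeys every cap, so \scan never gives up. Since the play ends and each letter has at most one turn, each turn must find all copies of its letter.

To generate a uniformly random word of content $c$, place the $n$ copies of letters at independent uniform points of $(0,1)$, and read them from left to right. Join the ends of the interval, and let the pointer move continuously from $0$, ticking as it reaches each point. A short turn moves it through one full lap. Any other turn moves it just far enough to reach every copy of its letter $e$. The start of this turn is determined by the locations of the earlier letters, so, conditional on those locations, the distance moved has the distribution of $\beta_e$. The total distance is therefore distributed as $S$. The cost is the number of laps begun, which is $\lceil S\rceil$.
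\end{proof}

\section{Proof of the converse.}
\label{sec:converse}

To finish the proof of Theorem~\ref{thm:main}, suppose that every tilt of $W$ has a dominant strategy, which we take to be deterministic. We use two known characterizations.

The first is due to Gelfand, Goresky, MacPherson, and Serganova~\cite{GGMS}. A nonempty family of $n$-element sets is the family of bases of a matroid if and only if every edge of the convex hull of its indicator vectors joins sets $A$, $B$ with $|A\setminus B|=1$.

The second is the local exchange theorem~\cite[Section~5.2]{Murota}. If the sets of positive weight are the bases of a matroid, and the exchange condition~\eqref{eq:exchange} holds whenever $|A\setminus B|=2$, then $W$ is a valuated matroid.

Below, the weight of a word means the tilted weight of its set of letters. We rescale all weights freely.

\subsection*{The bases form a matroid.}

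Suppose they do not. Then some linear function on the bases is maximized at exactly two sets $A$ and $B$, with $|A\setminus B|\ge2$. Tilt far in its direction, and adjust the frequency of one letter $a\in A\setminus B$. We can arrange that $A$ has weight $2$, that $B$ has weight $1$, and that the words on all other bases have total weight less than $1$.

One strategy guesses $aa\cdots a$, to distinguish $A$ from $B$, and then runs \cshift. It solves all arrangements of $A$ and $B$ within $n+1$ rounds. A dominant strategy must do so too, since the other words together cannot compensate for missing even one.

Answer its first $n-1$ guesses with ``all wrong.'' By Hall's theorem, a Latin rectangle with $n$ columns and fewer than $n$ rows can be extended by a row. So some arrangement of $A$ stays consistent throughout, and by Lemma~\ref{lem:greedy} the guesses $\gamma_1,\ldots,\gamma_n$ are the rows of a Latin square on $A$. At least two arrangements of $B$ put the letters of $A\cap B$ where $\gamma_n$ does. They are all wrong against $\gamma_1,\ldots,\gamma_{n-1}$, and they give the same response to $\gamma_n$. At most one of them is solved by round $n+1$, a contradiction.

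\subsection*{Local exchange holds.}

Suppose it fails for $A=C\cup\{a,a'\}$ and $B=C\cup\{b,b'\}$. Writing $u(xy)$ for the weight of $C\cup\{x,y\}$, we have
\[
u(aa')\,u(bb')>\max\{u(ab)\,u(a'b'),\ u(ab')\,u(a'b)\}.
\]
Multiplying $p_a,p_{a'}$ by $s$ and dividing $p_b,p_{b'}$ by $s$ multiplies $u(aa')$ by $s^2$ and divides $u(bb')$ by $s^2$. It fixes the other four values. The factors of the other two products can be adjusted in the same way. So we may assume that $u(aa')>u(bb')>\theta>0$, and that the other four values are at most $\theta$. By symmetry, assume $u(a'b)\ge u(a'b')$. Choose $0<\eta\le\theta$ with $\theta+\eta<u(bb')$. By making the letters of $C$ very frequent, and those outside $A\cup B$ very rare, we may assume that all sets other than these six have weight at most $\eta$.

A dominant strategy opens with an arrangement of $A$, say with $(a,a')$ in the first two positions. Suppose exactly those two positions are wrong. We describe the remaining secrets by their first two letters. Lemma~\ref{lem:greedy} forces the second guess to be $(a',a)$. By round three, the strategy solves at most one secret for each response. According as both letters, only the first, only the second, or neither is correct, this secret has weight at most
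\[
u(aa'),\qquad u(a'b)+\eta,\qquad\theta,\qquad u(bb').
\]
The second guess $(a',b)$ does better. It gets four different responses from $(a',a)$, $(a',b)$, $(b',b)$, and $(b,b')$, so it lets us solve weight $u(aa')+u(a'b)+2u(bb')$ by round three. This contradicts dominance and completes the proof of Theorem~\ref{thm:main}.

\section{Repeated letters.}
\label{sec:anagrams}

In the \emph{anagram game}, the secret is a uniformly random word of known content $\mu=(\mu_1,\ldots,\mu_m)$, where $m\ge2$ and every $\mu_e\ge1$. Here the green tiles determine all of Wordle's usual feedback. No letter is short, so Theorem~\ref{thm:scan} says that every strategy satisfies
\begin{equation}\label{eq:anagram}
\Pr(T\le r)\le\Pr(S\le r),\qquad S=\beta_1+\cdots+\beta_m,
\end{equation}
where the $\beta_e$ are independent with densities $\mu_es^{\mu_e-1}$ on $(0,1)$. A serial guesser attains this bound. It is natural to hope that an ordinary guesser can too, as happens for permutations. This is false, but the bound is close to the truth.

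\subsection{A word with no dominant strategy.}

\begin{theorem}\label{thm:nodom}
For all sufficiently large $a$, the anagram game with $\mu=(a,a,a,4)$ has no dominant strategy.
\end{theorem}

\begin{proof}
Suppose there is a deterministic one. Its first guess $\gamma_1$ is an anagram. Let $Z$ be the set of anagrams that differ from $\gamma_1$ everywhere; it is nonempty because no letter fills more than half the positions. After the response ``all wrong,'' the strategy guesses some $\gamma_2\in Z$, by Lemma~\ref{lem:greedy}. The most secrets of $Z$ that can be solved by round three is the number of different responses they give to the second guess. So $\gamma_2$ must maximize this number among all words. We will increase it by changing one letter.

Say that position $j$ has \emph{type} $ef$ if $\gamma_1(j)=e$ and $\gamma_2(j)=f$, and let $n_{ef}$ count such positions. Only eight positions have a type involving $4$. Since both guesses have content $\mu$,
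\begin{equation}\label{eq:types}
n_{23},\,n_{31}=n_{12}+O(1),\qquad n_{21},\,n_{32},\,n_{13}=a-n_{12}+O(1).
\end{equation}
Two of the four positions where $\gamma_2$ has a $4$, say $i$ and $i'$, share a type. Renaming the letters $1,2,3$, we may assume that this type is $34$ and that $n_{12}\ge n_{21}$.

Let $\rho$ be a response to $\gamma_2$ on the positions other than $i$. Let $F(\rho)\subseteq\{1,2,4\}$ be the set of letters found at $i$ in the secrets of $Z$ that produce $\rho$. If $F(\rho)$ is nonempty and we guess $f$ at $i$, then $\rho$ extends to two full responses when $f\in F(\rho)$ and $|F(\rho)|\ge2$, and to one otherwise. Changing $\gamma_2(i)$ from $4$ to $1$ therefore increases the number of responses by
\begin{equation}\label{eq:gain}
\bigl|\{\rho\mid F(\rho)=\{1,2\}\}\bigr|-\bigl|\{\rho\mid F(\rho)=\{2,4\}\}\bigr|.
\end{equation}
Given $\rho$, a correct position has one possible letter, and an incorrect position of type $ef$ has the two letters other than $e$ and $f$. Say that a position other than $i$ is \emph{confined} to a set $J$ if these letters all lie in $J$.

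Suppose $F(\rho)=\{2,4\}$. Since position $i$ cannot hold $1$, Hall's theorem gives a set $J\ni1$ to which at least $\sum_{e\in J}\mu_e$ positions are confined. Then $i$ can hold no letter of $J$, so $J\subseteq\{1,3\}$. An incorrect position confined to $J$ has type $24$ or $42$, and there are at most eight of those. It follows that at most eight of the positions where $\gamma_2$ has a letter of $J$ are incorrect. In particular, at most eight of its $a$ ones are incorrect. The second term of~\eqref{eq:gain} is thus at most $(a+1)^82^{2a+3}$.

For the first term, we build secrets from $\gamma_2$. Put $1$ at $i$ and $2$ at $i'$, put $4$ at two fixed positions of type $12$, and put $2$ at one fixed position of type $31$. These positions exist for large $a$, and the content is unchanged. By~\eqref{eq:types}, among the other positions we can reserve $x$ of each type $12,23,31$ and $y$ of each type $21,32,13$, where $x+y=a-O(1)$. Choose $\lfloor x/2\rfloor$ reserved positions of each of the first three types, and $\lfloor y/2\rfloor$ of each of the last three. At a chosen position of type $ef$, write the third letter of $\{1,2,3\}$. This again preserves the content, so we obtain a secret in $Z$. Different choices give different responses $\rho$.

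Swapping the letters at $i$ and $i'$ does not affect $\rho$, so $1,2\in F(\rho)$. All $a+4$ positions where our secret has a $3$ or a $4$ are confined to $\{3,4\}$, so $4\notin F(\rho)$. The first term of~\eqref{eq:gain} is therefore at least
\[
\binom{x}{\lfloor x/2\rfloor}^3\binom{y}{\lfloor y/2\rfloor}^3\ge\frac{8^{a-O(1)}}{(a+1)^6},
\]
and~\eqref{eq:gain} is positive for large $a$.
\end{proof}

\subsection{Coming close.}

\begin{theorem}\label{thm:near}
For every $\mu$, there is a randomized strategy for the ordinary anagram game, and a coupling with the variable $S$ of~\eqref{eq:anagram}, such that $T\le S+2\sqrt m$. If every $\mu_e\le a$, there is one such that $T\le2m$ always, and $T\le S+C_a\log^2m$ with probability at least $1-1/m$. Here $C_a$ depends only on $a$.
\end{theorem}

\begin{proof}
We scan for many letters at once. Assign the positions independent uniform points on the circle $\mathbb R/\mathbb Z$. We maintain a set of \emph{cuts} on the circle, with one active letter at each. In a round, each active letter sweeps forward to the next cut, and is guessed at all open positions on the arc it sweeps. Closed positions keep their letters. After the round, each letter whose copies have all been found \emph{retires}. Handling these one at a time, we either start an unused letter at the vacated cut or erase that cut. Letters are started in the order $1,\ldots,m$, and our decisions depend only on the retirements so far.

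Let $\beta_e$ be the distance from the start of $e$ to its last copy, and call the location of that copy the \emph{endpoint} of $e$. Everything up to the start of $e$ is determined by the locations of the earlier letters. Conditional on those locations, $\beta_e$ has density $\mu_es^{\mu_e-1}$, so $S=\sum\beta_e$ has the required distribution. The letters sweep a total length of $1$ per round, and the game is over when the last one retires. Hence $T-S$ is at most the sum of the \emph{overshoots}, the distances that letters travel past their endpoints. Each overshoot is at most the length of the last arc swept. In particular, $T\le2m$.

For the first bound, begin with $b=\lceil\sqrt m\,\rceil$ equally spaced cuts, and erase none until the unused letters run out. Then $m-b$ overshoots are at most $1/b$, and the other $b$ are at most $1$. The total is at most $m/b+b-1\le2\sqrt m$.

For the second bound, we thin out the cuts gradually. Put $q=4^{-a}$ and $L=\lceil100q^{-2}\log m\rceil$. We may assume $m\ge48L$, since the first bound covers the finitely many other $m$. Let $b_0\ge8$ be the largest power of two with $6Lb_0\le m$, and let $\Gamma_b=\{0,1/b,\ldots,(b-1)/b\}$.

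Begin with the cuts $\Gamma_{2b_0}$. After a warm-up, we run stages $b=b_0,b_0/2,\ldots,8$. In stage $b$, a vacated cut is refilled if it lies in $\Gamma_b$ and erased otherwise. The stage ends once it has started $2Lb$ letters. The initial cuts and the stages need at most $2b_0+4Lb_0\le m$ letters. The surplus is started during the warm-up, when every vacated cut is refilled. After the last stage, every vacated cut is erased.

Say that stage $b$ \emph{succeeds} if it ends with exactly the cuts $\Gamma_b$. If all stages succeed, stage $b$ has $2Lb+b$ retirements, each with overshoot at most $1/b$. The warm-up contributes at most $m/(2b_0)\le6L$, and the last eight letters contribute at most $8$. The total is $O(L\log m)$, as desired.

It remains to bound the chance of failure. Suppose stage $b$ begins with the cuts $\Gamma_{2b}$, and fix $g\in\Gamma_{2b}\setminus\Gamma_b$. Put $N=Lb$. Call the first $N$ letters started in the stage \emph{early}, and the other $N$ \emph{late}. The cut $g$ is erased if an early letter has its endpoint in $J=(g-\frac1{2b},g]$ and retires during the stage. We show this is likely in three steps.

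First, conditional on the earlier letters, each letter has its endpoint in $(g,g+\frac14]$ with probability at least $q$. By the Chernoff bound, at least $qN/2$ early letters do so, except with probability $e^{-qN/8}$. On retiring, each of these vacates a cut in $[g,g+\frac12]$. When the last early letter starts, at most $2b$ letters are active and at most $b$ cuts have been erased in this stage. So at least $qN/2-3b\ge qN/4$ early letters start in $[g,g+\frac12]$.

Second, from such a start, all points of $J$ lie at forward distance between $1/4$ and $1$, where the density of $\beta_e$ is at least $q$. The probability that there are at least $qN/4$ such early letters, and that none has its endpoint in $J$, is therefore at most $(1-\frac q{2b})^{qN/4}\le e^{-q^2L/8}$.

Third, suppose an early letter is still active when the stage ends. Every arc has length at least $1/(2b)$, so this letter has taken part in at most $2b$ rounds. The late letters have then swept a total length of at most $2b$, and all but $2b$ of them have retired. So at most $6b\le N/4$ of them have $\beta_e\ge1/2$. Each has $\beta_e\ge1/2$ with conditional probability at least $1/2$, so this event has probability at most $e^{-N/16}$.

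Thus $g$ survives with probability at most $3e^{-q^2L/16}\le3m^{-6}$. There are at most $m$ cuts to consider over all stages, so all stages succeed with probability at least $1-1/m$.
\end{proof}

\begin{corollary}
The least possible expected number of guesses in the anagram game is
\[
\sum_{e=1}^m\frac{\mu_e}{\mu_e+1}+O(\sqrt m),
\]
with an absolute implied constant. If the multiplicities are at most a fixed $a$, the error is $O_a(\log^2m)$, and a single strategy comes within $o(1)$ of the bound~\eqref{eq:anagram}, uniformly in $r$, as $m\to\infty$.
\end{corollary}

\begin{proof}
Since $\mathbb E\beta_e=\mu_e/(\mu_e+1)$, the statements about expectations follow from~\eqref{eq:anagram} and Theorem~\ref{thm:near}. For bounded multiplicities, $S$ has variance of order $m$. By the central limit theorem, $\Pr(r-C_a\log^2m<S\le r)$ tends to zero uniformly in $r$.
\end{proof}

\section{Connections with earlier work.}
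\label{sec:connections}

Before dominance was proved for permutations, Li and Zhu~\cite{LZ} had determined the worst case, and Hiveley~\cite{Hiveley} had studied optimality for games ending within three guesses. The idea of recording wrong guesses as linear factors belongs to Kutin, Smithline, and Vatter~\cite{KSV}. They compute the resulting dimension with the descent monomials of Garsia and Stanton. Smithline~\cite{Smithline} computes it for the multicolor game with a filtered Koszul complex, built from products of linear factors that vanish on the secrets. Proposition~\ref{prop:span} also uses such products, but it replaces both computations by letting a strategy supply the basis. A different link between guessing games and bases for functions on a finite set is the lex game of Felszeghy, R\'ath, and R\'onyai~\cite{FRR}.

For anagrams, our argument shows that $\dim V|_X=|X|\Pr(S\le r)$. When the functions on this set are filtered by total degree instead, they give the rings studied by Garsia and Procesi~\cite{GP}, for which Carlsson and Chou~\cite{CC} found a basis of descent monomials.

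Theorem~\ref{thm:main} belongs to a tradition of characterizing matroids by the success of a greedy algorithm. Dress and Wenzel~\cite{DW} proved a theorem of that kind for valuated matroids, where the task is to find a basis of maximum weight. Lemma~\ref{lem:exchange} is a weighted form of the exchange argument behind the shellability of matroid complexes~\cite{Bjorner}. The associated $h$-vectors also describe the Hilbert functions of the matroid configurations of Geramita, Harbourne, Migliore, and Nagel~\cite{GHMN}.

\section{Further work.}
\label{sec:open}

We have not found the exact optimum for the ordinary anagram game. Is its expected length within an absolute constant of $\sum_e\mu_e/(\mu_e+1)$? Which contents admit a dominant strategy? Theorem~\ref{thm:nodom} shows that four different letters are enough for dominance to fail.

When the secret's letters are unknown, Wordle's yellow tiles carry information, and our bounds do not apply to a guesser who sees them. It would be interesting to know the optimal average for that game on words of distinct letters.

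Finally, all our distributions treat the positions symmetrically. We do not know a counterpart of Theorem~\ref{thm:main} for distributions in which letters prefer certain positions, as they do in English.

\end{document}
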